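\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cP}{\mathcal{P}}

\title{Counting colourings without rainbow cliques:\\
a solution to the rainbow Erd\H{o}s--Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique in an edge-coloured graph is rainbow if its edges have distinct colours. The rainbow Erd\H{o}s--Rothschild problem asks which $n$-vertex graphs have the most $r$-edge-colourings with no rainbow $K_k$. For large $n$, the answer was known for $k=3$, for $k=4$ and $r\geq 12$, and for $r$ very large in terms of $k$.

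We solve the problem for all $k\geq 4$, all $r\geq 2$ and all sufficiently large $n$. The unique extremal graph is the Tur\'an graph $T_{k-1}(n)$ if
\[r>\max\left\{\left(\tbinom k2-1\right)^{\frac{k-1}{k-2}},\ 3^{\frac{k-1}{3}}\right\},\]
and the complete graph $K_n$ otherwise. For all fixed $k\geq4$ and $r$, we also determine the typical structure of the $r$-colourings of $K_n$ with no rainbow $K_k$, and their number up to a factor $1+o(1)$. This extends the theorems of Balogh and Li and of Bastos, Benevides and Han on Gallai colourings to all cliques.
\end{abstract}

{\small\textbf{Keywords:} extremal graph theory, rainbow cliques, colouring templates, Erd\H{o}s--Rothschild problem}

\section{Introduction}
Tur\'an's theorem states that the balanced complete $(k-1)$-partite graph $T_{k-1}(n)$ is the unique largest $K_k$-free graph on $n$ vertices. Write $t_{k-1}(n)$ for its number of edges. Since it has no $K_k$ at all, each of its $r^{t_{k-1}(n)}$ edge-colourings with $r$ colours avoids every coloured copy of $K_k$ that one might wish to forbid. In 1974, Erd\H{o}s and Rothschild~\cite{Erdos74} asked whether another graph can have more colourings when monochromatic cliques are forbidden. Alon, Balogh, Keevash and Sudakov~\cite{ABKS} showed that for large $n$ this happens if and only if $r\geq4$, and Balogh~\cite{Balogh06} began the study of other forbidden colourings.

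This paper is concerned with forbidding \emph{rainbow} cliques, that is, cliques whose edges receive distinct colours.
\begin{definition}[Valid colourings, extremal graphs]
A colouring $\chi: E(\Gamma)\to\{1,\dots,r\}$ of a graph $\Gamma$ is \emph{valid} if it contains no rainbow $K_k$. We write $\rho_{r,k}(\Gamma)$ for the number of valid colourings of $\Gamma$. An $n$-vertex graph is \emph{$(r,k)$-extremal} if it maximises $\rho_{r,k}$ among all $n$-vertex graphs.
\end{definition}
\begin{problem}[Rainbow Erd\H{o}s--Rothschild problem]\label{problem}
Given $r$ and $k$, determine the $(r,k)$-extremal graphs on $n$ vertices for all sufficiently large $n$.
\end{problem}
\noindent For $k=3$, valid colourings are known as Gallai colourings, and the problem has been solved~\cite{BaloghLi,HLOtriangle}.
\begin{theorem}[Balogh and Li; Hoppen, Lefmann and Odermann]
For large $n$, the unique $(r,3)$-extremal graph is $K_n$ if $r=3$, and $T_2(n)$ if $r\geq 4$.
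\end{theorem}
\noindent Balogh and Li~\cite{BaloghLi} and Bastos, Benevides and Han~\cite{BBH} also proved that almost all Gallai $r$-colourings of $K_n$ use only two colours.

Less is known for larger cliques. Benevides, Hoppen and Sampaio~\cite{BHS} proved that extremal graphs are complete multipartite, and the case of very many colours was settled in~\cite{HLO}.
\begin{theorem}[Hoppen, Lefmann and Odermann]
If $r\geq \binom k2^{8k-4}$ and $n$ is large, then $T_{k-1}(n)$ is the unique $(r,k)$-extremal graph.
\end{theorem}
\noindent Hoppen, Lefmann and Nolibos~\cite{HLN} reduced the number of colours needed, and the sharp bound for $k=4$ was found in~\cite{HHMS}.
\begin{theorem}[H\`an, Hoppen, M\"uller and Schmidt]
If $r\geq12$ and $n$ is large, then $T_3(n)$ is the unique $(r,4)$-extremal graph.
\end{theorem}
\noindent To see where $12$ comes from, set $h:=\binom k2$. Every colouring of $K_n$ with $h-1$ colours is valid, so the Tur\'an graph is not extremal when $r<(h-1)^{(k-1)/(k-2)}$. For $k=4$ this bound is $5^{3/2}\approx 11.18$.

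Gupta, Pehova, Powierski and Staden~\cite{GPPS}, who survey the area, suggested that in problems of this kind there is always a single threshold in $r$ which decides whether the Tur\'an graph is extremal. To our knowledge, the rainbow threshold had not been found for any $k\geq5$. Nor had an extremal graph other than $T_{k-1}(n)$ been identified for any $k\geq4$ and $r\geq h$.

We approach Problem~\ref{problem} through colouring templates.
\begin{definition}[Templates, lists, stray edges]
An \emph{$r$-colouring template} on a set $V$ is a tuple $\bG=(G_1,\dots,G_r)$ of graphs on $V$. The \emph{list} of a pair $e$ is $L(e):=\{c: e\in G_c\}$. Given a colouring $\chi$ of a graph on $V$, an edge $e$ is \emph{stray} if $\chi(e)\notin L(e)$, and $\chi$ \emph{follows} $\bG$ if it has no stray edge. The template is \emph{rainbow $K_k$-free} if every colouring which follows it is valid.
\end{definition}
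\noindent Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV} maximised the sum of the list sizes in a rainbow $K_k$-free template. Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR}, building on work of Aharoni, DeVos, de la Maza, Montejano and \v{S}\'amal~\cite{ADMMS}, determined which triples of densities force a rainbow triangle. For counting, the relevant quantity is the \emph{product} of the list sizes (see~\cite{FOU}), and the following family of templates comes into play. For $1\leq m\leq k-1$, set
\[w_m:=h-t_m(k)-1.\]
Thus $h-1=w_1>w_2>\dots>w_{k-1}=0$, and $w_m=k-1-m$ for $m\geq k/2$.
\begin{construction}[$\bF(\cP,S)$-templates]
Let $\cP$ be a partition of $V$ into $m$ non-empty parts, and let $S$ be a set of $w_m$ colours. In the template $\bF(\cP,S)$, pairs inside a part have list $S$, and all other pairs have all $r$ colours in their list. We call $m$ the \emph{type} of the template.
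\end{construction}
\noindent Any $k$ vertices span at least $w_m+1$ pairs inside the parts, so $\bF(\cP,S)$ is rainbow $K_k$-free. Type $1$ gives the colourings of $K_n$ with $h-1$ colours, and type $k-1$ gives the colourings of $(k-1)$-partite graphs. Type $k-2$ is modelled on the anti-Ramsey colouring of Erd\H{o}s, Simonovits and S\'os~\cite{ESS}.

\subsection{Results}
We resolve Problem~\ref{problem} in all remaining cases. Set
\[r_\star(k):=\max\left\{(h-1)^{\frac{k-1}{k-2}},\ 3^{\frac{k-1}3}\right\}.\]
\begin{theorem}\label{thm: extremal}
Let $k\geq4$ and $r\geq2$, and let $n$ be sufficiently large.
\begin{enumerate}[(a)]
\item If $r\leq r_\star(k)$, then $K_n$ is the unique $(r,k)$-extremal graph on $n$ vertices.
\item If $r>r_\star(k)$, then $T_{k-1}(n)$ is the unique $(r,k)$-extremal graph on $n$ vertices.
\end{enumerate}
\end{theorem}
\begin{remark}
The first term in $r_\star(k)$ is the larger one exactly when $k\leq14$. For $k=4,5,6$, the Tur\'an graph takes over at $r=12,19,28$ respectively. For $k=15$ the first term would predict $r=149$, but the true value is $r=169$. In particular, the threshold grows exponentially in $k$, while the first term grows only quadratically.
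\end{remark}
Our second theorem counts the valid colourings of $K_n$, whether or not $K_n$ is extremal. For $1\leq m\leq k-1$, let
\[q_m:=\Bigl(1-\frac1m\Bigr)\log r+\frac1m\log\max\{1,w_m\}.\]
For $m\leq k-2$, let
\[Z_m(n):=\binom r{w_m}\sum_{\cP}r^{e(\cP)}\,w_m^{\binom n2-e(\cP)}.\]
Here $\cP$ runs over the unordered partitions of an $n$-set into $m$ non-empty parts, and $e(\cP)$ is the number of pairs meeting two parts.
\begin{theorem}\label{thm: count}
Fix $k\geq4$ and $r\geq h$, and let $J$ be the set of $m\in\{1,\dots,k-2\}$ maximising $q_m$. As $n\to\infty$, almost every valid colouring of $K_n$ follows a template $\bF(\cP,S)$ whose type lies in $J$, and
\[\rho_{r,k}(K_n)=(1+o(1))\sum_{m\in J}Z_m(n).\]
\end{theorem}
\noindent We shall see that
\begin{equation}\label{eq: Z}
Z_m(n)=\Theta\left(n^{-\frac{m-1}2}\Bigl(\frac m{\sqrt{w_m}}\Bigr)^ne^{q_mn^2/2}\right).
\end{equation}
For example, a typical $r$-colouring of $K_n$ with no rainbow $K_4$ uses five colours when $6\leq r\leq24$. When $r\geq25$, it consists of two cliques of the same single colour, with arbitrary colours between them.

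Forbidding further coloured copies of $K_k$ does not affect $T_{k-1}(n)$, and cannot help any other graph. So Theorem~\ref{thm: extremal} has the following immediate consequence.
\begin{corollary}\label{cor}
Let $k\geq4$ and $r>r_\star(k)$, and let $\mathcal X$ be a family of $r$-colourings of $K_k$ containing all the rainbow ones. For large $n$, the graph $T_{k-1}(n)$ has more $\mathcal X$-free $r$-colourings than any other $n$-vertex graph.
\end{corollary}

\subsection{Further remarks and open problems}
\noindent\textbf{Fewer colours on a clique:} in~\cite{HLN}, all copies of $K_k$ carrying at least $s$ colours are forbidden. Corollary~\ref{cor} bounds the threshold for this problem for every $s\leq h$, but we do not determine it for $s<h$.

\smallskip
\noindent\textbf{Other graphs:} one may forbid rainbow copies of any colour-critical graph. Is the extremal graph still always either complete or a Tur\'an graph?

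\smallskip
\noindent\textbf{The size of $n$:} we use the regularity lemma, so our lower bound on $n$ is very large. It would be interesting to know how fast $r$ and $k$ may grow with $n$.

\subsection{Notation}
We write $[n]:=\{1,\dots,n\}$. Logarithms are natural. The \emph{multiplicity} of a pair in a template is the size of its list, and the pair is \emph{full} if its list is $[r]$. The \emph{weight} of a template is
\[W(\bG):=\prod_{e}\max\{1,|L(e)|\}.\]
A partition is \emph{equitable} if its class sizes differ by at most one. We write $a\ll b$ to mean that $a>0$ is sufficiently small in terms of $b$. All constants may depend on $r$ and $k$.

\section{Extremal graphs for rainbow cliques}
\subsection{Preliminary remarks}
Fix $k\geq4$ and $r\geq h$. We treat two settings together. In the \emph{free setting} the graph $\Gamma$ being coloured is arbitrary, and in the \emph{complete setting} it is $K_n$. Define a non-increasing function $\ell$ by
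\[\ell(w):=\log\frac rw\quad(1\leq w\leq r),\qquad
\ell(0):=\begin{cases}\log r&\text{in the free setting,}\\ k\log r&\text{in the complete setting.}\end{cases}\]
The \emph{cost} of a pair $xy$ in a template is $\ell(xy):=\ell(|L(xy)|)$. The cost of a vertex is the total cost of the pairs containing it, and the cost of a template is the total cost of all its pairs. Set
\[\lambda:=\min_{m\in[k-1]}\frac{\ell(w_m)}m>0,\qquad q:=\log r-\lambda.\]
Let $J$ be the set of $m$ attaining the minimum, and call $\bF(\cP,S)$ \emph{optimal} if its type lies in $J$.

In the complete setting $k-1\notin J$, and $J$ is the set in Theorem~\ref{thm: count}. In the free setting $k-2\notin J$, because $w_{k-2}=1$ and $\ell(1)=\ell(0)$. Hence in both settings every $m\in J$ satisfies $q_m=q$ and
\begin{equation}\label{eq: strict}
\ell(w)>\ell(w_m)=m\lambda\qquad\text{for all }w<w_m.
\end{equation}
Since $\ell$ takes finitely many values, we may fix $\gamma>0$ with the following property: if a sum of at most $k$ values of $\ell$ exceeds $i\lambda$, where $i\in[k]$, then it does so by at least $\gamma$.

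Suppose $\bF=\bF(\cP,S)$ has part sizes $n/m+b_1,\dots,n/m+b_m$, and put $\bar w:=\max\{1,w_m\}$. Counting pairs gives
\begin{equation}\label{eq: weight}
W(\bF)=e^{q_mn^2/2}\;\bar w^{-n/2}\,(\bar w/r)^{\sum_ab_a^2/2}.
\end{equation}
For $m\leq k-2$, the quantity $Z_m(n)$ is the total weight of the templates of type $m$. The number of partitions with given part sizes is $O(m^nn^{-(m-1)/2})$, and it has this order when the $b_a$ are bounded. As $\bar w<r$, summing~\eqref{eq: weight} gives~\eqref{eq: Z}.

For real $x\geq1$, put
\[N(x):=\sum_{i=1}^{k-1}\left\lfloor\frac ix\right\rfloor.\]
Distributing $k$ vertices cyclically among $m$ classes shows that $N(m)=w_m+1$ for $m\in[k-1]$. The next proposition is the numerical core of the paper.
\begin{proposition}\label{prop: numerical}
Let $0\leq w\leq h-1$ be an integer, and let $x:=\ell(w)/\lambda$. If $N(x)\geq w+1$, then $x\in J$ and $w=w_x$. In the free setting we have in addition $x=1$ or $x\geq k/2$.
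\end{proposition}
\begin{proof}
We have $\ell(w)\geq\ell(h-1)\geq\lambda$, so $x\geq1$. If $x=1$, then $w=h-1=w_1$ and $1\in J$. Two cases remain.

\noindent\textbf{Case 1: $x>(k-1)/2$.} Here $N(x)$ is the number of $i\in[k-1]$ with $i\geq x$. So the integer $m:=k-1-w$ satisfies $m\geq x$. Thus $m\geq k/2$ and $w=w_m$. The definition of $\lambda$ gives $x=\ell(w_m)/\lambda\geq m$. Hence $x=m\in J$.

\noindent\textbf{Case 2: $1<x\leq(k-1)/2$.} Since $\ell(0)\geq(k-1)\lambda$, we have $w\geq1$, and so $w=re^{-\lambda x}$. Taking $m=1$ and $m=k-2$ in the definition of $\lambda$ gives
\begin{equation}\label{eq: ends}
re^{-\lambda}\geq h-1,\qquad re^{-(k-2)\lambda}\geq1.
\end{equation}
A weighted geometric mean of these bounds yields
\[w\geq(h-1)^{\frac{k-2-x}{k-3}}\geq N(x)-1.\]
The second inequality is proved in the Appendix, and it is strict unless $(k,x)=(5,2)$. Our hypothesis therefore forces $k=5$, $x=2$ and $w=3=w_2$, so that $2\in J$. It also forces equality in both parts of~\eqref{eq: ends}, so $r=27$ and $\lambda=\log3$. This cannot happen in the free setting, where $\lambda\leq\frac14\log27$.
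\end{proof}

\begin{proposition}\label{prop: threshold}
In the free setting the following hold.
\begin{enumerate}[(i)]
\item If $r>r_\star(k)$, then $J=\{k-1\}$.
\item If $r<r_\star(k)$, then $k-1\notin J$.
\item If $r=r_\star(k)$, then $k\geq15$ and $k-4\in J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Applying Proposition~\ref{prop: numerical} with $w=w_m$ shows that every $m\in J$ satisfies $m=1$ or $m\geq k/2$. For $m\leq k-2$, the difference $\frac{\ell(w_m)}m-\frac{\log r}{k-1}$ has the same sign as $r-r_m$, where
\[r_m:=w_m^{(k-1)/(k-1-m)}.\]
We have $r_1=(h-1)^{(k-1)/(k-2)}$. For $m\geq k/2$ and $j:=k-1-m$, we have $r_m=j^{(k-1)/j}\leq3^{(k-1)/3}$, with equality when $j=3$.

As $h-1=(k+1)(k-2)/2$, the function $3\log(h-1)-(k-2)\log3$ is concave in $k$. It is positive at $k=4$ and at $k=14$, where $90^3>3^{12}$. It is negative at $k=15$, where $104^3<3^{13}$. So $r_\star(k)=r_1$ for $k\leq14$, and $r_\star(k)=r_{k-4}$ for $k\geq15$. This gives (i) and (ii).

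It also gives (iii), once we note that $r_1$ is not an integer. Indeed $h-1$ is not a perfect $(k-2)$th power: it equals $5$ for $k=4$ and $9$ for $k=5$, and it is less than $2^{k-2}$ for $k\geq6$.
\end{proof}

Finally, set
\[Z:=\sum_{m\in J,\ m\leq k-2}Z_m(n),\qquad
Z':=\begin{cases}r^{t_{k-1}(n)}&\text{if }k-1\in J,\\0&\text{otherwise.}\end{cases}\]
\begin{proposition}\label{prop: lower}
We have $\rho_{r,k}(K_n)\geq(1-o(1))Z$.
\end{proposition}
\begin{proof}
We may assume $Z>0$. By~\eqref{eq: weight}, templates with a part of size less than $n/k$ contribute $o(Z)$ to $Z$. Let $\bF(\cP,S)$ be any other optimal template of type $m\leq k-2$, and let $\chi$ be a uniformly random colouring of $K_n$ following it. It suffices to show that, with probability $1-o(1)$, $\chi$ follows no other template $\bF(\cP',S')$.

With probability $1-o(1)$, the following two statements hold.
\begin{enumerate}[(i)]
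\item Every set of at least $n/k$ vertices spans every colour of $S$.
\item If $m\geq2$, $c\notin S$, and $u,v$ lie in the same part, then some $m-1$ vertices form a $K_m$ of colour $c$ with each of $u$ and $v$.
\end{enumerate}
Both follow from union bounds. For (ii), there are $\lfloor n/k\rfloor$ disjoint transversals of the other parts, and these succeed independently with probability bounded away from $0$.

Suppose $\chi$ satisfies (i) and (ii) and follows $\bF(\cP',S')$, of type $m'$. By (i) we have $S\subseteq S'$, so $m'\leq m$. If $m=1$ we are done. Otherwise take $c\notin S'$. The parts of $\cP'$ span no edge of colour $c$. So (ii) shows that $m'=m$ and that each part of $\cP$ lies inside a part of $\cP'$. Hence $\cP'=\cP$ and $S'=S$.
\end{proof}

\subsection{Proof strategy}
Our proof shares two devices with the scheme of Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR}, which has its roots in~\cite{ADMMS}. They pass to a vertex-minimal counterexample to gain local information. They then take a largest matching of pairs carrying two colours, and use it to compare their template with a well-structured one. The matching helps in two ways. Each of its edges restricts how other vertices can be joined to its two ends, and by maximality no such pair remains among the unmatched vertices.

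In Section~\ref{sec: templates} we use minimality to bound the cost of every vertex. We then select $k$ vertices greedily, as Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV} did for sums. Proposition~\ref{prop: numerical} identifies the only ways in which these vertices can fail to span a rainbow clique. It follows that every template of nearly minimum cost is close to an optimal one.

In Section~\ref{sec: counting} we compare a colouring with a nearby optimal template, using a largest matching of stray edges. Each edge of the matching costs a factor $e^{-\Omega(n)}$ in the count, which more than pays for all the stray edges at its ends. Counting by matchings of misplaced edges is also familiar from~\cite{BBS} and, for Gallai colourings, from~\cite{BaloghLi}.

We use the Erd\H{o}s--Simonovits stability theorem~\cite{Simonovits}: a $K_{m+1}$-free graph with $n$ vertices and $t_m(n)-o(n^2)$ edges differs from a copy of $T_m(n)$ in $o(n^2)$ pairs. We also use the multicolour regularity lemma, in the manner of~\cite{ABKS}.

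\subsection{The template problem: templates of nearly minimum cost}\label{sec: templates}
\begin{theorem}\label{thm: stability}
\begin{enumerate}[(i)]
\item Every rainbow $K_k$-free template on $n$ vertices has cost at least $(\lambda-o(1))\binom n2$.
\item For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$. If a rainbow $K_k$-free template on $n$ vertices has cost at most $(\lambda+\delta)\binom n2$, then its lists agree with those of an optimal template on all but at most $\varepsilon n^2$ pairs.
\end{enumerate}
\end{theorem}
Call a sequence of distinct vertices $v_1,\dots,v_t$ \emph{cheap} if
\[\sum_{a=1}^i\ell(v_av_{i+1})\leq i\lambda\qquad\text{for all }1\leq i<t.\]
For $m\in J$, say that a vertex $y$ is \emph{aligned} with $v_1,\dots,v_m$ if one of the pairs $yv_a$ has multiplicity $w_m$ and the other $m-1$ are full.
\begin{lemma}\label{lem: Hall}
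In a rainbow $K_k$-free template the following hold.
\begin{enumerate}[(i)]
\item If $v_1,\dots,v_k$ is cheap, then $v_{m+1}$ is aligned with $v_1,\dots,v_m$ for some $m\in J$.
\item Suppose a $k$-set has an equitable partition into $m\leq k-1$ classes, such that pairs between classes are full and pairs inside classes have multiplicity $w_m$. Then all pairs inside classes have the same list.
\end{enumerate}
\end{lemma}
\begin{proof}
By Hall's theorem, every $k$-set contains, for some $0\leq w\leq h-1$, a family of $w+1$ pairs whose lists have a union of size at most $w$.

For (i), put $x:=\ell(w)/\lambda$. Each pair in the family costs at least $x\lambda$. So at most $\lfloor i/x\rfloor$ of them join $v_{i+1}$ to earlier vertices, and $N(x)\geq w+1$. By Proposition~\ref{prop: numerical}, $x=m$ and $w=w_m$ for some $m\in J$.

As $N(m)=w+1$, each of the bounds $\lfloor i/m\rfloor$ is attained. In particular, one of the pairs joining $v_{m+1}$ to earlier vertices has multiplicity at most $w_m$. These $m$ pairs have total cost at most $m\lambda$. By~\eqref{eq: strict}, that pair has multiplicity exactly $w_m$, and the others have cost $0$ and are full.

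For (ii), the family contains no full pair, since $w<r$. So it consists of pairs inside classes, and $w\geq w_m$. There are only $w_m+1$ such pairs. Hence the family contains all of them, and their lists have a union of size $w_m$.
\end{proof}

\begin{lemma}\label{lem: degree}
For every $\varepsilon>0$ there is $\sigma>0$ such that the following holds for large $n$. If every vertex of an $n$-vertex rainbow $K_k$-free template has cost at most $(\lambda+\sigma)n$, then its lists agree with those of an optimal template on all but at most $\varepsilon n^2$ pairs.
\end{lemma}
\begin{proof}
It suffices to consider a sequence of such templates with $n\to\infty$ and $\sigma\to0$, and to prove agreement on all but $o(n^2)$ pairs.

For any vertices $v_1,\dots,v_i$ with $i<k$, the average of $\sum_{a\leq i}\ell(v_ay)$ over the remaining vertices $y$ is at most $i\lambda+o(1)$. By the choice of $\gamma$, every cheap sequence of length less than $k$ can therefore be extended to a longer cheap sequence. Call a cheap sequence of length $m\in J$ \emph{closed} if every vertex which extends it cheaply is aligned with it.
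\begin{claim}\label{claim: closed}
Every non-empty set of vertices spanning only full pairs is contained in a closed sequence.
\end{claim}
\begin{proof}
The set has fewer than $k$ vertices, as $r\geq h$. In any order it is a cheap sequence in which no vertex is aligned with its predecessors. Extend it cheaply, one vertex at a time. Whenever the current length lies in $J$ and the sequence is not closed, choose a next vertex which is not aligned with it. If we never met a closed sequence, we would reach a cheap sequence of length $k$ contradicting Lemma~\ref{lem: Hall}(i).
\end{proof}
Let $v_1,\dots,v_m$ be closed. The sum $\sum_a\ell(v_ay)$ equals $m\lambda$ if $y$ is aligned, and is at least $m\lambda+\gamma$ otherwise. So all but $o(n)$ vertices are aligned. The bound on the cost of $v_a$ shows that it lies in at most $n/m+o(n)$ pairs of multiplicity $w_m$. Consequently each $v_a$ lies in $n/m+o(n)$ pairs of multiplicity $w_m$ and in $(1-1/m)n+o(n)$ full pairs. Say that a vertex with these two properties has \emph{profile} $m$.

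By Claim~\ref{claim: closed} every vertex has a profile, which is clearly unique. The claim also shows that in a set spanning only full pairs, all vertices have the same profile $m$, and there are at most $m$ of them.

Consider a pair whose ends have different profiles $m$ and $m'$. It is not full, and its multiplicity differs from at least one of $w_m$ and $w_{m'}$. There are thus only $o(n^2)$ such pairs, so all but $o(n)$ vertices have the same profile $m$. The full pairs among these vertices form a $K_{m+1}$-free graph with $t_m(n)-o(n^2)$ edges. The stability theorem, which is trivial for $m=1$, gives a partition into parts $V_1,\dots,V_m$ of size $n/m+o(n)$. With $o(n^2)$ exceptions, pairs between parts are full, while pairs inside parts are not full and so have multiplicity $w_m$.

If $m=k-1$, we are done with $S=\emptyset$. Suppose $m\leq k-2$. Let $b\in\{2,\dots,m\}$, or $b=1$ if $m=1$. Some equitable partition of $k$ points into $m$ labelled classes has two disjoint pairs, one inside class $1$ and one inside class $b$. A random $k$-set taking the corresponding numbers of vertices from $V_1,\dots,V_m$ satisfies the hypothesis of Lemma~\ref{lem: Hall}(ii) with probability $1-o(1)$. Hence independent random pairs from $V_1$ and from $V_b$ have the same list with probability $1-o(1)$. It follows that a single list $S$, of size $w_m$, appears on all but $o(n^2)$ of the pairs inside parts.
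\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: stability}]
Fix $0\leq\alpha<\alpha'$, and consider a rainbow $K_k$-free template on $n$ vertices of cost at most $\alpha\binom n2$. Let $U$ be a smallest set of vertices whose induced template satisfies
\begin{equation}\label{eq: minimal}
\operatorname{cost}(U)\leq\alpha'\binom{|U|}2-(\alpha'-\alpha)\binom n2.
\end{equation}
Such a set exists, since the whole vertex set qualifies. Costs are non-negative, so $|U|=\Omega(n)$. By minimality, every vertex of $U$ has cost less than $\alpha'|U|$ inside $U$.

For (i), suppose this happens for arbitrarily large $n$ with $\alpha<\lambda$, and take $\alpha'<\lambda$. By Lemma~\ref{lem: degree}, the template on $U$ differs from an optimal one on $o(|U|^2)$ pairs. An optimal template on $U$ has cost at least $\lambda|U|^2/2-O(|U|)$. This contradicts~\eqref{eq: minimal}.

For (ii), we may assume $\varepsilon<1$. Take $\sigma$ from Lemma~\ref{lem: degree} for $\varepsilon/2$, and put $\delta:=\varepsilon\sigma/2$, $\alpha:=\lambda+\delta$ and $\alpha':=\lambda+\sigma$. Part (i) and~\eqref{eq: minimal} give $\binom{|U|}2\geq(1-\varepsilon/2-o(1))\binom n2$. Apply Lemma~\ref{lem: degree} to $U$, and place the remaining vertices in an arbitrary part.
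\end{proof}

We also need to know how a single vertex can be added to an optimal template.
\begin{lemma}\label{lem: extension}
Let $\bF(\cP,S)$ be optimal, with $m$ parts of size $k$. Add a vertex $v$, and give list $C_a$ to every pair from $v$ to the $a$th part. Suppose that $\sum_a\ell(|C_a|)\leq m\lambda$ and that the resulting template is rainbow $K_k$-free. Then $C_a=S$ for some $a$.
\end{lemma}
\begin{proof}
By~\eqref{eq: strict}, every list in the template has size at least $w_m$. Take $v_a$ in the $a$th part for each $a\in[m]$, and set $v_{m+1}:=v$. This sequence is cheap. An unused vertex from a uniformly random part has expected cost at most $\lambda$ to each vertex already chosen, including $v$. So we can continue to a cheap sequence of length $k$.

By Lemma~\ref{lem: Hall}(i), some $v_{m'+1}$ with $m'\in J$ is aligned with its predecessors. We have $m'\geq m$ because $v_1,\dots,v_m$ span only full pairs, and $m'\leq m$ because $w_{m'}\geq w_m$. Thus $v$ is aligned with $v_1,\dots,v_m$. That is, one list $C_a$ has size $w_m$ and the others equal $[r]$.

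If $m=k-1$, then $C_a=\emptyset=S$. Otherwise regard $v$ as a member of the $a$th part. Choose a $k$-set which is split equitably by the parts and contains $v$ together with another vertex of that part. Since $k\geq4$ and $m\leq k-2$, this set also contains a pair which lies inside a part and misses $v$. Lemma~\ref{lem: Hall}(ii) gives $C_a=S$.
\end{proof}

\subsection{The counting problem: ruling out stray edges}\label{sec: counting}
\begin{theorem}\label{thm: technical}
Let $\Gamma$ be a graph on $[n]$, with $\Gamma=K_n$ in the complete setting. The number of valid colourings of $\Gamma$ which follow no optimal template is $o(Z+Z')$, uniformly in $\Gamma$.
\end{theorem}
We begin with a standard consequence of the regularity lemma.
\begin{proposition}\label{prop: containers}
For every $\delta'>0$ and large $n$, there is a family of $e^{O(n)}$ rainbow $K_k$-free templates on $[n]$ with the following property. Every valid colouring of a graph on $[n]$ has at most $\delta'n^2$ stray edges with respect to some member of the family.
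\end{proposition}
\begin{proof}
Let $\tau\ll\delta'$. Given a valid colouring, the multicolour regularity lemma~\cite[Theorem 1.18]{KS} gives an equitable partition into $t$ clusters, with $1/\tau\leq t=O_\tau(1)$, such that all but at most $\tau t^2$ pairs of clusters are $\tau$-regular in every colour. Between the two clusters of each regular pair, use the list of colours having density at least $\delta'/r$ there. Give all other pairs of vertices the empty list.

At most $\delta'n^2$ edges are stray, and only $e^{O(n)}$ templates arise in this way. A rainbow $K_k$ in such a template would use $k$ distinct clusters. The embedding lemma~\cite[Theorem 2.1]{KS}, applied with the chosen colour on each pair of clusters, would then give a rainbow $K_k$ in the colouring.
\end{proof}

Fix $\Gamma$, and choose constants
\[1/n\ll\zeta\ll\varepsilon\ll\xi\ll\eta\ll\gamma,\ 1/r.\]
For an optimal template with parts $V_1,\dots,V_m$, write $L_{ab}$ for the list used between $V_a$ and $V_b$, so that $L_{aa}=S$. A colouring of $\Gamma$ is \emph{near} the template if it has at most $\varepsilon n^2$ stray edges. Call a valid colouring \emph{typical} if it is near some optimal template, and if every optimal template it is near satisfies the following.
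\begin{enumerate}[(T1)]
\item Every part has size within $\xi n$ of $n/m$.
\item Suppose $X\subseteq V_a$ and $Y\subseteq V_b$ are disjoint sets of size at least $\xi n$, where possibly $a=b$, and $c\in L_{ab}$. Then at least $|X||Y|/(2r)$ edges between $X$ and $Y$ have colour $c$.
\end{enumerate}
\begin{lemma}\label{lem: typical}
At most $e^{(q-\zeta)n^2/2}$ valid colourings of $\Gamma$ are not typical.
\end{lemma}
\begin{proof}
There are at most $e^{\psi(\theta)n^2}$ ways to choose and colour at most $\theta n^2$ edges, where $\psi(\theta)\to0$ as $\theta\to0$. So at most $e^{\psi(\theta)n^2}W(\bG)$ colourings of $\Gamma$ have at most $\theta n^2$ stray edges with respect to a given template $\bG$.

Take $\delta$ from Theorem~\ref{thm: stability}(ii) for $\varepsilon/2$, and apply Proposition~\ref{prop: containers} with $\delta'\ll\delta,\varepsilon$. If a valid colouring is near no optimal template, then its template $\bG$ from that proposition has cost greater than $(\lambda+\delta)\binom n2$. In the complete setting, $\bG$ has at most $\delta'n^2$ empty lists, since each of them gives a stray edge. Hence in both settings
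\[\log W(\bG)\leq(q-\delta)\binom n2+\delta'n^2k\log r.\]
There are therefore at most $e^{(q-\delta/2)n^2/2}$ such colourings.

There are $e^{O(n)}$ optimal templates. By~\eqref{eq: weight}, each has weight at most $e^{qn^2/2}$, and those violating (T1) have weight at most $e^{qn^2/2-\Omega(\xi^2n^2)}$. As $\varepsilon\ll\xi$, this deals with the colourings near a template violating (T1).

For (T2), fix an optimal template $\bF$ and $X,Y,c$, in $e^{O(n)}$ ways. If $|L_{ab}|=1$, then we are in the complete setting. All but $\varepsilon n^2$ of the pairs between $X$ and $Y$ then have colour $c$, so the required bound holds.

If $|L_{ab}|\geq2$, fix the stray edges and their colours, and pick $c'\in L_{ab}\setminus\{c\}$. Give colour $c'$ to all stray edges and all non-edges between $X$ and $Y$. A colouring violating the bound becomes a colouring of all these $|X||Y|$ pairs from $L_{ab}$ which uses $c$ fewer than $|X||Y|/(2r)$ times. By Chernoff's inequality, such colourings form a proportion at most $e^{-|X||Y|/(8r)}$ of the total. So at most $e^{\psi(\varepsilon)n^2-\xi^2n^2/(8r)}W(\bF)$ colourings near $\bF$ violate (T2) for this $X,Y,c$. Summing our estimates proves the lemma.
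\end{proof}

Assign a template $\bF_\chi$ to each typical colouring $\chi$ as follows. Start from an optimal template that $\chi$ is near. Keeping its type and its set $S$, choose the partition so as to minimise the number of stray edges, breaking ties by a fixed order. Then $\chi$ is near $\bF_\chi$, so (T1) and (T2) hold.

For type $k-1$, the stray edges are simply the edges of $\Gamma$ inside parts, whatever $\chi$ is. Hence
\begin{equation}\label{eq: one}
\text{at most one template of type $k-1$ occurs as $\bF_\chi$.}
\end{equation}
\begin{lemma}\label{lem: matching}
For every optimal template $\bF$, at most $e^{-\zeta n}W(\bF)$ typical colourings $\chi$ have $\bF_\chi=\bF$ and do not follow $\bF$.
\end{lemma}
\begin{proof}
Let $\bF=\bF(\cP,S)$ have parts $V_1,\dots,V_m$, and let $\chi$ be such a colouring.
\begin{claim}\label{claim: embed}
Let $t\leq k$. For $i\in[t]$ let $Y_i\subseteq V_{a(i)}$ have size at least $\eta n$, and for $i<j$ let $c_{ij}\in L_{a(i)a(j)}$. Then there are distinct vertices $y_i\in Y_i$ such that each $y_iy_j$ is an edge of colour $c_{ij}$.
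\end{claim}
\begin{proof}
Shrink the $Y_i$ to disjoint sets of size $\lfloor\eta n/k\rfloor$. Choose $y_1,y_2,\dots$ in turn. After choosing $y_i$, replace each later set $Y_j$ by the neighbourhood of $y_i$ in $Y_j$ in colour $c_{ij}$. By (T2), for each $j$ fewer than $\xi n$ choices of $y_i$ would shrink $Y_j$ by a factor of more than $2r$. We can always avoid these choices, since all sets then keep size at least $(2r)^{-k}\lfloor\eta n/k\rfloor>k\xi n$.
\end{proof}
Let $D$ be the set of vertices lying in more than $r\eta n$ stray edges. Then $|D|\leq2\varepsilon n/(r\eta)\leq\eta n$. Let $M$ be a largest matching of stray edges outside $D$. By maximality, every stray edge meets $D\cup V(M)$. We show that $\chi$ is restricted at each vertex of $D$ and at each edge of $M$.

For $v\in D$, let $C_a(v)$ be the set of colours appearing on at least $\eta n$ edges from $v$ to $V_a$.
\begin{claim}\label{claim: D}
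Every $v\in D$ satisfies $\sum_a\ell(|C_a(v)|)\geq m\lambda+\gamma$.
\end{claim}
\begin{proof}
Otherwise the sum is at most $m\lambda$. Form the template of Lemma~\ref{lem: extension} with $C_a=C_a(v)$. A rainbow $K_k$ in it would have to contain $v$. Applying Claim~\ref{claim: embed} to the neighbourhoods of $v$ in the relevant parts and colours would then give a rainbow $K_k$ in $\chi$. So this template is rainbow $K_k$-free, and $C_a(v)=S$ for some $a$.

Thus $v$ sends at most $r\eta n$ edges with colours outside $S$ to $V_a$. Since $v\in D$, it does not lie in $V_a$, and moving it there reduces the number of stray edges. This contradicts the choice of $\bF_\chi$.
\end{proof}
\begin{claim}\label{claim: M}
Let $xy$ be a stray edge inside $V_a$. There are $b\in[m]$ and distinct colours $c_1,c_2\in L_{ab}$ such that fewer than $\eta n$ vertices $z\in V_b$ have $\chi(xz)=c_1$ and $\chi(yz)=c_2$.
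\end{claim}
\begin{proof}
Partition the vertices of an abstract $K_k$ equitably into $m$ classes, with two vertices called $x$ and $y$ in class $a$. Give $xy$ the colour $\chi(xy)$, which is not in $S$. Give the other $w_m$ pairs inside classes distinct colours from $S$. Since $r\geq h$, this extends to a rainbow colouring of $K_k$.

For each other vertex $u$ of this clique, lying in class $b$ say, let $Y_u$ be the set of $z\in V_b$ joined to $x$ and $y$ in the same colours as $u$. If every $Y_u$ had size at least $\eta n$, then Claim~\ref{claim: embed} would give a rainbow $K_k$ in $\chi$.
\end{proof}
We now count the colourings with $|D|=d$ and $|M|=\nu$, where $d+\nu\geq1$. First record the following data:
\begin{enumerate}[(i)]
\item the set $D$, the matching $M$, and a submatching $M'$ of $\lceil\nu/(8k)\rceil$ edges;
\item for each $v\in D$, the sets $C_a(v)$, and the edges from $v$ to each $V_a$ whose colour is not in $C_a(v)$, with their colours (at most $kr\eta n$ edges in all);
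\item for each vertex of $M$, the at most $r\eta n$ stray edges containing it, with their colours;
\item for each edge of $M'$, a triple $(b,c_1,c_2)$ from Claim~\ref{claim: M} and the corresponding set of fewer than $\eta n$ vertices $z$, which we call exceptional.
\end{enumerate}
There are at most $e^{\theta(d+\nu)n}$ possible records, where $\theta\to0$ as $\eta\to0$. Given the record, we compare the number of choices for $\chi$ with the product $W(\bF)$.

\noindent\textbf{Step 1: pairs meeting $D$.} In the complete setting every $C_a(v)$ is non-empty. So in both settings $\log\max\{1,|C_a(v)|\}=\log r-\ell(|C_a(v)|)$. By (T1) and Claim~\ref{claim: D}, the number of ways to colour the edges meeting $D$ is at most
\[\prod_{v\in D}\prod_{a=1}^m\max\{1,|C_a(v)|\}^{|V_a|}\leq e^{(q-\gamma/k+O(\xi))dn}.\]
By (T1) and the bound $|D|\leq\eta n$, the pairs meeting $D$ contribute a factor of at least $e^{(q-O(\eta))dn}$ to $W(\bF)$. We thus save a factor $e^{-\gamma dn/(2k)}$.

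\noindent\textbf{Step 2: pairs missing $D$.} Each such pair $e$ is a non-edge, or a recorded stray edge, or an edge coloured from its list. So it has at most $\max\{1,|L(e)|\}$ choices.

Let $xy\in M'$ lie in $V_a$ and have triple $(b,c_1,c_2)$, and put $s:=|L_{ab}|\geq2$. Since $|V(M')|\leq n/(8k)+2$, at least $n/(2k)$ vertices $z\in V_b\setminus(D\cup V(M'))$ are not exceptional for $xy$. For each such $z$, the pairs $xz$ and $yz$ have at most $s^2-1$ joint choices. Indeed, if both are edges coloured from their list, then $(c_1,c_2)$ is excluded, and otherwise there are at most $s$ choices. No pair is used for two different choices of $(xy,z)$, because $z\notin V(M')$. We thus save a factor
\[(1-r^{-2})^{|M'|n/(2k)}\leq e^{-\nu n/(16k^2r^2)}.\]

As $\eta$ is small, these savings outweigh the number of records. So there are at most $e^{-2\zeta(d+\nu)n}W(\bF)$ colourings with the given $d$ and $\nu$. Summing over $d+\nu\geq1$ proves the lemma.
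\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: technical}]
By~\eqref{eq: one}, the templates occurring as $\bF_\chi$ have total weight at most $Z+Z'$. By Lemmas~\ref{lem: typical} and~\ref{lem: matching}, at most
\[e^{(q-\zeta)n^2/2}+e^{-\zeta n}(Z+Z')\]
valid colourings follow no optimal template. This is $o(Z+Z')$, since $Z+Z'\geq e^{qn^2/2-O(n)}$ by~\eqref{eq: weight}.
\end{proof}

\subsection{Putting it together: proof of Theorems~\ref{thm: extremal} and~\ref{thm: count}}
\begin{proof}[Proof of Theorem~\ref{thm: extremal}]
If $r<h$, then $r<r_\star(k)$ and every colouring is valid, so $K_n$ is the unique extremal graph. Assume $r\geq h$, and work in the free setting.

For part (a), we first check that $Z'=o(Z)$. If $r<r_\star(k)$, then $Z'=0$ by Proposition~\ref{prop: threshold}(ii). If $r=r_\star(k)$, then $k\geq15$ and $k-4\in J$ by Proposition~\ref{prop: threshold}(iii). In this case~\eqref{eq: Z} gives
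\[Z\geq n^{-O(1)}\bigl((k-4)/\sqrt3\bigr)^ne^{qn^2/2},\]
whereas $Z'\leq e^{qn^2/2}$.

Let $\Gamma\neq K_n$. Since $k-2\notin J$, every list in an optimal template $\bF$ of type at most $k-2$ has size at least $2$. As $\Gamma$ misses a pair, at most $W(\bF)/2$ of its colourings follow $\bF$. If some colouring of $\Gamma$ follows an optimal template of type $k-1$, then $\Gamma$ is $(k-1)$-partite and has at most $Z'$ colourings altogether. Theorem~\ref{thm: technical} now gives
\[\rho_{r,k}(\Gamma)\leq\tfrac12Z+Z'+o(Z+Z')=\left(\tfrac12+o(1)\right)Z.\]
By Proposition~\ref{prop: lower}, this is less than $\rho_{r,k}(K_n)$ for large $n$.

For part (b), Proposition~\ref{prop: threshold}(i) gives $J=\{k-1\}$, so $Z=0$ and $Z'=r^{t_{k-1}(n)}$. If $\Gamma$ is not $(k-1)$-partite, then none of its colourings follows an optimal template, and $\rho_{r,k}(\Gamma)=o(Z')$ by Theorem~\ref{thm: technical}. If $\Gamma$ is $(k-1)$-partite, then $\rho_{r,k}(\Gamma)=r^{|E(\Gamma)|}\leq Z'$, with equality exactly when $\Gamma$ is a copy of $T_{k-1}(n)$.
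\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: count}]
Work in the complete setting, where $Z'=0$ and $Z=\sum_{m\in J}Z_m(n)$. At most $Z$ colourings of $K_n$ follow an optimal template. By Theorem~\ref{thm: technical}, only $o(Z)$ valid colourings do not. Together with Proposition~\ref{prop: lower}, this proves both assertions.
\end{proof}

\appendix
\section{Appendix: verifying inequality (\ref{eq: appendix})}
We prove that for $k\geq4$ and $1<x\leq X:=(k-1)/2$,
\begin{equation}\label{eq: appendix}
N(x)-1\leq y(x):=(h-1)^{\frac{k-2-x}{k-3}},
\end{equation}
with equality only if $(k,x)=(5,2)$.

If $k=4$, then $N(x)=3$ and $y(x)\geq\sqrt5>2$. If $k=5$, then $y(x)=3^{3-x}$. For $x\leq3/2$ we have $N(x)\leq6$ and $y(x)\geq3^{3/2}>5$. For $3/2<x\leq2$ we have $N(x)=4$ and $y(x)\geq3$, with equality only at $x=2$.

Now let $k\geq6$, so that $X\geq5/2$. Put $p:=\lfloor(k-1)/x\rfloor$. Counting the pairs of positive integers $(s,i)$ with $sx\leq i\leq k-1$ gives
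\[N(x)=\sum_{s=1}^p\bigl(k-\lceil sx\rceil\bigr)\leq pk-\frac{xp(p+1)}2-(\lceil x\rceil-x)\leq\frac{k^2}{2x}-\frac k2+\frac x8-(\lceil x\rceil-x).\]
The last step maximises a quadratic over all real $p$. Set $\beta:=\frac{X^2}{8(X-1)}$, so that $\frac12\leq\beta\leq\frac X4$. We claim that
\[\frac x8-(\lceil x\rceil-x)\leq\beta\Bigl(1-\frac1x\Bigr).\]
For $1<x\leq5/3$ the left-hand side is negative. For $5/3\leq x\leq X$, note that $\frac{x^2}{8(x-1)}$ is convex, and that it equals $\beta$ both at $X$ and at $\frac X{X-1}\leq\frac53$. So it is at most $\beta$ on this range, and the claim follows. Therefore
\[N(x)-1\leq g(x):=\frac{A-Bx}x,\qquad\text{where }A:=\frac{k^2}2-\beta\text{ and }B:=\frac k2+1-\beta>0.\]

We have $A-2BX=(k-2)(\beta-\frac12)\geq0$. So $A-Bx\geq Bx>0$ on $[1,X]$, and
\[(\log g)''(x)=\frac1{x^2}-\frac{B^2}{(A-Bx)^2}\geq0.\]
Thus $\log g$ is convex on $[1,X]$, while $\log y$ is linear. At the left endpoint, $g(1)=h-1=y(1)$. At the right endpoint, since $k\geq6$,
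\[g(X)=\frac{9k-1}{16}+\frac1{k-1}\leq\frac{3k}5<\sqrt{h-1}=y(X).\]
Hence $g(x)<y(x)$ for all $1<x\leq X$, which proves~\eqref{eq: appendix} with strict inequality.

\end{document}
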